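\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fW}{\mathfrak W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Filt}{Filt}
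\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Cut}{Cut}

\title[$\tau$-cluster morphism categories of factor algebras]{A short proof of Kaipel's theorems on $\tau$-cluster morphism categories of factor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaipel constructed the $\tau$-cluster morphism category of a finite-dimensional algebra $A$ from its lattice of torsion classes, and proved a structure theorem for the functor induced by a quotient $A\to A/I$. We give short proofs of both results. We regard a morphism as a decomposition $\cW=\cU*\cH*\cF$ of a wide subcategory. The functor is then intersection with $\mods A/I$, and all its surjectivity properties follow from one elementary lifting theorem, valid in every abelian length category. The fullness criterion in the structure theorem is false as printed. We prove the correct criterion, as well as a repaired form of the printed one, over an arbitrary field.
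\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The results}
Let $A$ be a finite-dimensional algebra over any field $K$; the zero algebra is allowed. Let $\tors A$ be the lattice of torsion classes in the category $\mods A$ of finite-dimensional right modules. The \emph{heart} of an interval $[\cU,\cT]$ of $\tors A$ is $\cU^\perp\cap\cT$.

A \emph{$\tau$-rigid pair} $(M,P)$ consists of a module $M$ and a projective module $P$ with $\Hom(M,\tau M)=0=\Hom(P,M)$. Pairs are taken basic and up to isomorphism. The \emph{interval of} $(M,P)$ is
\[
[\Fac M,\ {}^\perp(\tau M)\cap P^\perp].
\]
These intervals, and their hearts, are called \emph{$\tau$-perpendicular}.

Kaipel \cite[Def.~3.3]{Ka} defines a category $\fT(A)$ as follows. Its objects are the $\tau$-perpendicular intervals, two being identified if they have the same heart. Each inclusion $[a,d]\supseteq[b,c]$ of such intervals represents a morphism from $[a,d]$ to $[b,c]$. Two inclusions are identified if they give the same data
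\begin{equation}\label{data}
(\cW,\ b\cap\cW,\ c\cap\cW),\qquad\text{where }\cW=a^\perp\cap d.
\end{equation}
Morphisms are composed by choosing nested representatives.

When $\tors A$ is finite, the \emph{picture group} $G(A)$ has a generator $X_S$ for each brick $S$ and a generator $g_\cT$ for each torsion class $\cT$. Its relations are $g_0=1$, and $g_\cT=X_Sg_\cU$ for each cover $\cU\lessdot\cT$ with heart $\Filt S$.

Call a functor $F$ \emph{weakly full} if $\Hom(x,y)\to\Hom(Fx,Fy)$ is surjective whenever $\Hom(x,y)$ is nonempty.

\begin{mainthm}\label{A}
The category $\fT(A)$ is well defined and isomorphic to the $\tau$-cluster morphism category $\fW(A)$ of \cite{BH}. It is determined up to isomorphism by the abstract lattice $\tors A$ together with its subset of functorially finite classes. If $\tors A$ is finite, it is determined by the abstract lattice alone.
\end{mainthm}

\begin{mainthm}\label{B}
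Let $I$ be an ideal of $A$ and put $\rho(\cT)=\cT\cap\mods A/I$. Then $[\cU,\cT]\mapsto[\rho\cU,\rho\cT]$ induces a functor $F_I\colon\fT(A)\to\fT(A/I)$. If $\tors A$ is finite, then:
\begin{enumerate}
\item $F_I$ is surjective on objects.
\item $F_I$ is faithful if and only if $\tors A\cong\tors A/I$.
\item $F_I$ is weakly full if and only if, for some finite-dimensional algebra $B$, there is an isomorphism $\tors A\cong\tors A/I\times\tors B$ with first component $\rho$. It is full if and only if $\tors A\cong\tors A/I$.
\item $F_I$ is surjective on morphisms.
\item $F_I$ reflects composition: every composable pair is the image of a composable pair.
\item $F_I$ is a regular epimorphism in the category of small categories.
\item $F_I$ induces a quotient map of classifying spaces.
\item There is a surjective homomorphism $G(A)\to G(A/I)$.
\end{enumerate}
\end{mainthm}

These are the two main theorems of \cite[Thms.~1.1 and 1.3]{Ka}, with one necessary correction.

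\subsection*{The correction}
Part (3) is printed in \cite{Ka} as: $F_I$ is full if and only if $\tors A\cong\tors A/I\times\tors B$ for some $B$. The ``only if'' direction is true and is contained in Theorem~\ref{B}. The ``if'' direction fails for two reasons.

First, let $A=K\times K$ and $I=0\times K$, so that $\tors A=\tors A/I\times\tors K$. The functor $F_I$ sends both $0$ and $\cW=\mods(0\times K)$ to $0$. There is no morphism $0\to\cW$, so $F_I$ is not full. The argument in \cite[\S5]{Ka} considers only nonempty Hom-sets, that is, weak fullness.

Second, an abstract product decomposition does not give even weak fullness. Let $A=K\times KQ$ with $Q=(1\to2)$, and let $I$ be the annihilator in $A$ of a simple $KQ$-module. Then $A/I\cong K$, so $\tors A\cong\tors A/I\times\tors KQ$. But the indecomposable module of length two violates condition (b) of Proposition~\ref{weak} below.

\subsection*{Previous proofs}
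The category was introduced, in increasing generality, in \cite{IT,BM,BH}. Equivalent categories were constructed by silting reduction \cite{Bo1} and from the $g$-vector fan \cite{STTW}.

Kaipel proves Theorem~\ref{A} by comparison with the fan model. His proof of Theorem~\ref{B} lifts intervals in two stages using the theory of lattice congruences. It also uses polygons and forcing for (3), where $K$ is assumed algebraically closed, generalised congruences of categories for (6) and (7), and the cubical structure of the classifying space for (7).

More recently, B{\o}rve and Kaipel \cite{BK} recovered the functor $F_I$ from morphisms of partitioned fans of $0$-Auslander extriangulated categories, and gave sufficient conditions for such functors to be faithful or dense. I know of no treatment of all of (1)--(8) other than Kaipel's.

\subsection*{What is new}
We embed $\fT(A)$ in a category $\Cut(\mods A)$ whose definition involves neither equivalence classes nor $\tau$. In this category, associativity and functoriality are immediate. The main step is Theorem~\ref{lift}, which lifts a morphism by an explicit formula, starting at \emph{any} prescribed lift of its source. Consequently all chains of morphisms lift, and (1) and (4)--(7) become formal. Parts (2) and (3) follow by testing the functor on $\Filt X$ for a single brick $X$.

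These arguments occupy Sections~\ref{cuts}--\ref{full}. They need no finiteness assumption and no hypothesis on the field. Besides the basic properties of torsion pairs, they use only Ringel's description of wide subcategories. Finiteness of $\tors A$ serves to ensure that $\fT(A)$ is all of $\Cut(\mods A)$.

The translation to $\fT(A)$ in Section~\ref{tau} uses three standard facts of $\tau$-tilting theory, stated there. No result of \cite{Ka} or \cite{BK} is used. Lemmas~\ref{reduction}, \ref{bricks}, \ref{recognise} and \ref{fg} are known; we credit them and include short proofs.

\section{The category of cuts}\label{cuts}

Let $\cA$ be an essentially small abelian length category. Subcategories are full, closed under isomorphisms, and contain $0$. The symbol $\perp$ refers to vanishing of $\Hom$. We write $\cX*\cY$ for the objects having a subobject in $\cX$ with quotient in $\cY$; this operation is associative. We write $\Filt\cX$ for the objects with a finite filtration whose factors lie in $\cX$.

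A \emph{torsion pair} is a pair $(\cT,\cF)$ with $\Hom(\cT,\cF)=0$ and $\cA=\cT*\cF$. Equivalently, $\cT$ is closed under quotients and extensions and $\cF=\cT^\perp$. If $\cG$ is closed under subobjects, then $({}^\perp\cG,\Filt\cG)$ is a torsion pair.

A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. A \emph{brick} is an object whose endomorphism ring is a division ring. A \emph{semibrick} is a set of pairwise Hom-orthogonal bricks. By \cite[1.2]{Ri}, the map $\cS\mapsto\Filt\cS$ is a bijection from semibricks (up to isomorphism) to wide subcategories, and its inverse takes simple objects.

A \emph{triple} of $\cA$ is a sequence $(\cU,\cH,\cF)$ of subcategories with
\[
\cA=\cU*\cH*\cF,\qquad \Hom(\cU,\cH)=\Hom(\cU,\cF)=\Hom(\cH,\cF)=0.
\]
This is another way of writing the twin torsion pairs of \cite{Ta}. Inspecting the three-step filtration of an object gives
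\begin{equation}\label{determined}
\cU={}^\perp\cH\cap{}^\perp\cF,\qquad
\cH=\cU^\perp\cap{}^\perp\cF,\qquad
\cF=\cU^\perp\cap\cH^\perp.
\end{equation}
So any two terms determine the third. Since $\perp$ reverses inclusions, \emph{a triple that is termwise contained in another triple is equal to it}.

Both $(\cU,\cH*\cF)$ and $(\cU*\cH,\cF)$ are torsion pairs, so a triple gives an interval $[\cU,\cU*\cH]$ with heart $\cH$. Conversely, an interval $[\cU,\cT]$ satisfies $\cT=\cU*(\cU^\perp\cap\cT)$ and gives the triple $(\cU,\cU^\perp\cap\cT,\cT^\perp)$. We identify triples with intervals in this way.

A \emph{cut} is a triple whose middle term is wide. The category $\Cut(\cA)$ has the wide subcategories of $\cA$ as objects. A morphism $\cW\to\cH$ is a cut $(\cU,\cH,\cF)$ of the abelian category $\cW$. Composition is substitution:
\begin{equation}\label{comp}
(\cU',\cH',\cF')\circ(\cU,\cH,\cF)=(\cU*\cU',\ \cH',\ \cF'*\cF).
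\end{equation}
The right side is a cut of $\cW$ because $\cH=\cU'*\cH'*\cF'$ and vanishing of $\Hom$ passes to extensions. Composition is associative because $*$ is, and $(0,\cW,0)$ is the identity of $\cW$. The morphisms $\cA\to0$ are just the torsion pairs of $\cA$.

\begin{lem}[cf.\ \cite{Ja} and {\cite[Thm.~4.2]{AP}}]\label{reduction}
Let $f=(\cU,\cH,\cF)$ be a cut of $\cA$, with interval $[\cU,\cT]$. Then $\cV\mapsto\cU*\cV$ is an order isomorphism $\tors\cH\to[\cU,\cT]$, with inverse $-\cap\cH$. Moreover, $g\mapsto gf$ is a bijection from the cuts of $\cH$ to the cuts of $\cA$ whose interval lies in $[\cU,\cT]$.
\end{lem}

\begin{proof}
A torsion pair $(\cV,\cG)$ of $\cH$ gives the torsion pair $(\cU*\cV,\cG*\cF)$ of $\cA$. We have $(\cU*\cV)\cap\cH=\cV$ because $\Hom(\cU,\cH)=0$. Conversely, for $\cX\in[\cU,\cT]$, the class $\cX\cap\cH=\cU^\perp\cap\cX$ is a torsion class of $\cH$, and $\cX=\cU*(\cX\cap\cH)$. Finally, \eqref{comp} makes sense for every triple of $\cH$. It sends $[\cV,\cV']$ to $[\cU*\cV,\cU*\cV']$ and does not change the heart.
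\end{proof}

\section{Restriction and lifting}\label{lifting}

Let $\cB\subseteq\cA$ be closed under subobjects, quotients and finite direct sums, for example $\mods A/I\subseteq\mods A$. Put $\overline\cX=\cX\cap\cB$. Every filtration of an object of $\cB$ lies in $\cB$. Hence
\[
\overline{\cX*\cY}=\overline\cX*\overline\cY,
\]
where the right side is formed in $\cB$. Also, $\overline\cW$ is wide in $\cB$ when $\cW$ is wide in $\cA$. Therefore termwise intersection with $\cB$ is a functor
\[
R\colon\Cut(\cA)\longrightarrow\Cut(\cB).
\]
On morphisms $\cA\to0$ it is the map $\rho\colon\tors\cA\to\tors\cB$, $\cT\mapsto\overline\cT$.

The next lemma produces the cuts we need. Its induction is of the kind used in \cite{MS}.

\begin{lem}\label{key}
Let $\cG\subseteq\cA$ be closed under subobjects, and let $\cS\subseteq\cG$ be a semibrick. Suppose that
\begin{itemize}
\item[$(\dagger)$] every nonzero map $S\to X$ with $S\in\cS$ and $X\in\cG$ is injective with cokernel in $\cG$.
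\end{itemize}
Then $({}^\perp\cG,\ \Filt\cS,\ \cS^\perp\cap\Filt\cG)$ is a cut of $\cA$.
\end{lem}

\begin{proof}
We first show that $\Filt\cG$ also satisfies $(\dagger)$, by induction on the length of a filtration. Let $\varphi\colon S\to X$ be nonzero, with $X\in\Filt\cG$. Choose $X'\subseteq X$ with a shorter filtration and $X''=X/X'\in\cG$. If $\varphi$ lands in $X'$, then by induction it is injective and $X'/S\in\Filt\cG$, and its cokernel is filtered by $X'/S$ and $X''$. Otherwise the composite $S\to X''$ is nonzero, hence injective with $X''/S\in\cG$. Then $\varphi$ is injective, and its cokernel is filtered by $X'$ and $X''/S$.

Thus an object of $\Filt\cG$ either lies in $\cS^\perp$, or has a subobject in $\cS$ with quotient in $\Filt\cG$. Induction on length gives
\[
\Filt\cG=\Filt\cS*(\cS^\perp\cap\Filt\cG).
\]
Since $({}^\perp\cG,\Filt\cG)$ is a torsion pair and $\Filt\cS$ is wide, we have a cut.
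\end{proof}

\begin{cor}\label{reach}
For every wide subcategory $\cH$ there is a morphism $\cA\to\cH$ in $\Cut(\cA)$.
\end{cor}

\begin{proof}
Let $\cS$ be the semibrick of simple objects of $\cH$, and let $\cG$ consist of $0$ and the subobjects of members of $\cS$. Every nonzero map from $\cS$ to $\cG$ is an isomorphism, so Lemma~\ref{key} applies.
\end{proof}

\begin{thm}[Lifting]\label{lift}
Let $\cW\subseteq\cA$ be wide. Every morphism $g\colon\overline\cW\to\cH$ of $\Cut(\cB)$ is the image under $R$ of a morphism $\cW\to\Filt\cH$, where $\Filt$ is taken in $\cA$. Consequently $\rho$ is surjective, and every chain $\cH_0\to\dots\to\cH_n$ in $\Cut(\cB)$, with $n\geq0$, is the image of a chain in $\Cut(\cA)$.
\end{thm}

\begin{proof}
Replacing $(\cA,\cB)$ by $(\cW,\overline\cW)$, we may assume for the first claim that $\cW=\cA$. Write $g=(\cU,\cH,\cF)$. Let $\cS$ be the semibrick of simple objects of $\cH$, and let $\cG=\cH*\cF$, formed in $\cB$. This is a torsion-free class of $\cB$, so it is closed under subobjects in $\cA$.

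We check $(\dagger)$. An object $X\in\cG$ has a subobject $X'\in\cH$ with $X/X'\in\cF$. A nonzero map $S\to X$ lands in $X'$, because $\Hom(\cH,\cF)=0$. Since $S$ is simple in the wide subcategory $\cH$ of $\cB$, the map is injective and $X'/S\in\cH$. Hence $X/S\in\cG$.

Lemma~\ref{key} now gives the cut
\[
\widetilde g=({}^\perp\cG,\ \Filt\cH,\ \cH^\perp\cap\Filt\cG).
\]
It contains $g$ termwise, and therefore so does $R\widetilde g$. By \eqref{determined}, $R\widetilde g=g$.

The case $\cW=\cA$, $\cH=0$ shows that $\rho$ is surjective. To lift a chain, prefix it with a morphism $\cB\to\cH_0$ from Corollary~\ref{reach}, and lift one arrow at a time, starting at $\cA$.
\end{proof}

\section{Faithfulness and fullness}\label{full}

Write $\mathrm T(X)$ for the smallest torsion class containing $X$.

\begin{lem}[cf.\ \cite{BCZ,DIRRT}]\label{bricks}
\leavevmode
\begin{enumerate}
\item[(a)] Every torsion class is generated by the bricks it contains.
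\item[(b)] Let $X$ be a brick and $j=\mathrm T(X)$. Every nonzero map from an object of $j$ to $X$ is surjective, and $j_*=j\cap{}^\perp X$ is the largest torsion class strictly contained in $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\cU$ be the torsion class generated by the bricks in $\cT$. If $\cU\neq\cT$, take a nonzero object of minimal length in $\cU^\perp\cap\cT$. The image of any of its endomorphisms also lies in $\cU^\perp\cap\cT$. So this object is a brick in $\cT$ but not in $\cU$, a contradiction.

(b) The objects whose nonzero maps to $X$ are all surjective form a class closed under quotients and extensions. It contains $X$, hence $j$. A torsion class strictly inside $j$ does not contain $X$, so none of its objects surjects onto $X$. It therefore lies in ${}^\perp X$.
\end{proof}

Every nonzero object of $\Filt X$ has $X$ as a subobject. Hence
\begin{equation}\label{killed}
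\overline{\Filt X}=0\qquad\text{for every brick }X\notin\cB.
\end{equation}

\begin{prop}\label{faithful}
The following are equivalent: $R$ is full; $R$ is faithful; $R$ is an isomorphism; $\rho$ is injective; $\rho$ is a lattice isomorphism; every brick of $\cA$ lies in $\cB$.
\end{prop}

\begin{proof}
Suppose that a brick $X$ lies outside $\cB$, and use \eqref{killed}. There is no morphism $0\to\Filt X$, so $R$ is not full. The morphisms $(\Filt X,0,0)$ and $(0,0,\Filt X)$ from $\Filt X$ to $0$ have the same image, so $R$ is not faithful. By Corollary~\ref{reach}, some interval has heart $\Filt X$. Its endpoints are distinct and have the same restriction, so $\rho$ is not injective.

Suppose instead that all bricks lie in $\cB$. A wide subcategory is determined by its bricks, and so is each torsion class in it, by Lemma~\ref{bricks}(a). Since a cut is determined by its source and its first two terms, $R$ is injective on objects and on morphisms. By Theorem~\ref{lift} it is an isomorphism. In particular $\rho$ is bijective. As $\rho$ preserves intersections, it is a lattice isomorphism.
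\end{proof}

\begin{prop}\label{weak}
For $\cA=\mods A$ and $\cB=\mods A/I$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is weakly full.
\item[(b)] $\Hom(\cB,X)=0=\Hom(X,\cB)$ for every brick $X\notin\cB$.
\item[(c)] $A=A_1\times A_2$, where $\cB\subseteq\mods A_1$ and every brick of $\mods A_1$ lies in $\cB$.
\item[(d)] For some finite-dimensional algebra $B$, there is an isomorphism $\tors A\cong\tors A/I\times\tors B$ with first component $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). By Corollary~\ref{reach} and \eqref{killed}, every morphism $\cB\to0$ is the image of a cut $(\cU,\Filt X,\cF)$ of $\cA$. For $(\cB,0,0)$ this gives $\cB\subseteq\cU$, so $\Hom(\cB,X)=0$. For $(0,0,\cB)$ it gives $\cB\subseteq\cF$, so $\Hom(X,\cB)=0$.

(b)$\Rightarrow$(c). Let $S\in\cB$ and $S'\notin\cB$ be simple modules. A nonsplit extension between them, in either order, would be a brick outside $\cB$ with a nonzero map to or from $S$. So there is no such extension. The block decomposition therefore gives $A=A_1\times A_2$, where the simple $A_1$-modules are exactly the simple modules in $\cB$. Then $\cB\subseteq\mods A_1$. Every brick of $\mods A_1$ has a simple submodule in $\cB$, so it lies in $\cB$ by (b).

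(c)$\Rightarrow$(a) and (d). Wide subcategories and the terms of cuts are closed under direct sums and summands. Hence
\[
\Cut(\mods A)=\Cut(\mods A_1)\times\Cut(\mods A_2),\qquad \tors A=\tors A_1\times\tors A_2.
\]
By Proposition~\ref{faithful} for $\cB\subseteq\mods A_1$, each of $R$ and $\rho$ is the first projection followed by an isomorphism. A projection from a product of categories is weakly full.

(d)$\Rightarrow$(b). Let $X\notin\cB$ be a brick and $j=\mathrm T(X)$. No object of $\cB$ surjects onto $X$, so $\rho(j)=\rho(j_*)$ by Lemma~\ref{bricks}(b). In the product, we can thus write $j=(x,y)$ and $j_*=(x,y')$ with $y'<y$. The element $(0,y)$ lies below $j$ but not below $j_*$, so it equals $j$. Hence $j\cap\cB=0$. The image of any map from $X$ to $\cB$ lies in $j\cap\cB$, so $\Hom(X,\cB)=0$.

Restriction preserves torsion pairs, so the lattice of torsion-free classes is also a product whose first projection is restriction to $\cB$. The same argument in $\cA^{\mathrm{op}}$ gives $\Hom(\cB,X)=0$.
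\end{proof}

\section{Proof of Theorem \ref{A}}\label{tau}

A $\tau$-rigid pair is \emph{$\tau$-tilting} if its number of indecomposable summands equals the number of simple modules. We use the following standard facts.

\begin{itemize}
\item[(T1)] A torsion class is functorially finite if and only if it is $\Fac N$ for some module $N$. The map $(N,Q)\mapsto\Fac N$ is a bijection from $\tau$-tilting pairs to these classes. A $\tau$-rigid pair is a summand of $(N,Q)$ if and only if its interval contains $\Fac N$. Each indecomposable summand of $(N,Q)$ can be replaced in exactly one way to give another $\tau$-tilting pair, whose torsion class is called a \emph{mutation} of $\Fac N$. See \cite[Prop.~1.1, Thm.~2.7, Prop.~2.9, Thm.~2.18]{AIR}.
\item[(T2)] Let $\cU$ be a functorially finite torsion class and $\cT$ any torsion class. If $\cU\subsetneq\cT$, then some mutation $\cV$ of $\cU$ satisfies $\cU\subsetneq\cV\subseteq\cT$. The same holds with all inclusions reversed \cite[Thm.~3.1]{DIJ}.
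\item[(T3)] A $\tau$-perpendicular subcategory is wide and equivalent to the module category of a finite-dimensional algebra \cite[Thm.~3.8]{Ja}, \cite[Thm.~4.12]{DIRRT}.
\end{itemize}

\begin{lem}[cf.\ {\cite[\S4]{DIRRT}} and \cite{AP}]\label{recognise}
For an interval $[\cU,\cT]$ of $\tors A$ with $\cU$ functorially finite, the following are equivalent:
\begin{enumerate}
\item[(a)] it is $\tau$-perpendicular;
\item[(b)] its heart $\cH$ is wide;
\item[(c)] $\cT$ is the join of $\cU$ and the atoms of $[\cU,\cT]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b) is part of (T3). For (b)$\Rightarrow$(c), the classes $\Filt S$ with $S$ simple in $\cH$ are atoms of $\tors\cH$ with join $\cH$. Now apply Lemma~\ref{reduction}.

Assume (c). From the $\tau$-tilting pair of $\cU$, delete every indecomposable summand whose mutation lies in $[\cU,\cT]$. Let $[\cU',\cT']$ be the interval of the remaining pair. By (T1), it contains $\cU$, and it contains exactly the same mutations of $\cU$ as $[\cU,\cT]$ does. None of these lies below $\cU$, so $\cU'=\cU$ by (T2). Every cover of $\cU$ is a mutation, again by (T2), so the two intervals have the same atoms. Both satisfy (c), whence $\cT'=\cT$.
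\end{proof}

Call a cut $(\cU,\cH,\cF)$ of a wide subcategory $\cW\subseteq\mods A$ \emph{finitely generated} if $\cU=\cW\cap\Fac N$ for some $N\in\cU$. By Lemma~\ref{recognise}, the $\tau$-perpendicular intervals are exactly the finitely generated cuts of $\mods A$.

The next lemma is essentially due to Jasso \cite{Ja}. The pushout argument is of the kind used in \cite{GT}.

\begin{lem}\label{fg}
Let $f=(\Fac M,\cW,\cF)$ be a finitely generated cut of $\mods A$, and let $g$ be a cut of $\cW$. Then $gf$ is finitely generated if and only if $g$ is.
\end{lem}

\begin{proof}
Put $\cU=\Fac M$, let $tX$ denote the $\cU$-torsion submodule of $X$, and let $\cV$ be the first term of $g$. The first term of $gf$ is $\cU*\cV$, and $X/tX\in\cV$ for every $X\in\cU*\cV$.

Suppose $\cU*\cV=\Fac N$. Every map from $N$ to $\cW$ factors through $N/tN$, so
\begin{equation}\label{generator}
\cV=\cW\cap\Fac N=\cW\cap\Fac(N/tN).
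\end{equation}

Conversely, suppose $\cV=\cW\cap\Fac N'$ with $N'\in\cV$. Take an exact sequence $0\to\Omega\to P\to N'\to0$ with $P$ projective. Push it out along a left $\cU$-approximation $\Omega\to U$ to get $0\to U\to E\to N'\to0$, so that $E\in\cU*\cV$. Let $X\in\cU*\cV$. Any map $N'\to X/tX$ lifts to a map $P\to X$, whose restriction $\Omega\to tX$ factors through $U$. It is therefore induced by a map $E\to X$. Since $N'$ generates $X/tX$ and $M$ generates $tX$, we obtain $\cU*\cV=\Fac(M\oplus E)$.
\end{proof}

\begin{prop}\label{identify}
The category $\fT(A)$ is well defined. It is the subcategory of $\Cut(\mods A)$ formed by the $\tau$-perpendicular subcategories and their finitely generated cuts. If $\tors A$ is finite, then every torsion class is functorially finite and $\fT(A)=\Cut(\mods A)$.
\end{prop}

\begin{proof}
Fix any $\tau$-perpendicular interval $f$, with heart $\cW$. By Lemmas~\ref{reduction} and \ref{fg}, its $\tau$-perpendicular subintervals are exactly the $gf$ with $g$ a finitely generated cut of $\cW$. The data \eqref{data} of the inclusion $f\supseteq gf$ are $\cW$ and the endpoints of $g$. So the morphisms of $\fT(A)$ out of $\cW$ are the finitely generated cuts of $\cW$, and each has exactly one representative starting at $f$.

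Composable morphisms $g,h$ therefore have the nested representatives $f\supseteq gf\supseteq hgf$. The outer inclusion represents $hg$, whatever the choice of $f$. This proves the first two claims.

If $\tors A$ is finite, every torsion class $\cT$ contains a maximal functorially finite one, which equals $\cT$ by (T2). So every cut of $\mods A$ is finitely generated. By Corollary~\ref{reach}, every wide subcategory is $\tau$-perpendicular, and by Lemma~\ref{fg} all its cuts are finitely generated.
\end{proof}

\subsection*{Comparison with $\fW(A)$}
We recall the category of Buan--Marsh and Buan--Hanson \cite{BM,BH}, which is used only for this comparison. Its objects are the $\tau$-perpendicular subcategories. A morphism $\cW\to\cH$ is a $\tau$-rigid pair $(M,P)$ of the module category $\cW$ whose interval has heart $\cH$. Its composite with $(N',Q')\colon\cH\to\cH'$ is the morphism $(N,Q)\colon\cW\to\cH'$ that has $(M,P)$ as a summand and corresponds to $(N',Q')$ under the Buan--Marsh reduction map.

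From the definition of that map \cite[\S3]{BM} we need only that $N'=N/tN$, where $tN$ is the trace of $M$ in $N$. This, and the resulting formula for $\cW\cap\Fac N$ below, are also recorded by B{\o}rve \cite[\S2]{Bo2}.

Define $\Phi\colon\fW(A)\to\fT(A)$ to be the identity on objects and to send a pair to its interval in $\tors\cW$. It sends $(0,0)$ to the identity. By Lemma~\ref{recognise}, applied in $\cW$, it is surjective on morphisms. It is also injective. Indeed, by (T1), a $\tau$-rigid pair is the largest common summand of the $\tau$-tilting pairs in its interval, since any further summand can be mutated away.

Finally, the first term $\cW\cap\Fac N$ of $\Phi(N,Q)$ lies in the interval of $(M,P)$. By Lemma~\ref{reduction} and \eqref{generator}, applied in $\cW$,
\[
\cW\cap\Fac N=(\cW\cap\Fac M)*(\cH\cap\Fac N').
\]
So $\Phi(N,Q)$ and $\Phi(N',Q')\circ\Phi(M,P)$ have the same first term. Both have middle term $\cH'$, so they are equal by \eqref{determined}. Thus $\Phi$ is an isomorphism of categories.

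\subsection*{Reconstruction from the lattice}
Lemma~\ref{recognise}(c) recognises the $\tau$-perpendicular intervals from the lattice and its functorially finite elements. It remains to express the identifications of objects and morphisms in lattice terms. As in \cite{En,Ka}, we use join-irreducible elements.

Let $J$ be the set of $j\in\tors A$ having a largest strictly smaller element $j_*$. By Lemma~\ref{bricks}, $J$ consists exactly of the classes $\mathrm T(X)$ with $X$ a brick. For such a class $j=\mathrm T(X)$ and any torsion class $a$, we claim that
\[
\Hom(a,X)=0\iff j\not\leq a\vee j_*.
\]
If $\Hom(a,X)=0$, then $a\vee j_*\subseteq{}^\perp X$, which does not contain $X$. Otherwise $X$ has a nonzero submodule $Y\in a$. Since $X$ is a brick, $\Hom(X/Y,X)=0$. So $X/Y\in j_*$, and $X\in a\vee j_*$. This proves the claim.

Consequently a brick $X$ lies in the heart of $[a,b]$ if and only if $\mathrm T(X)$ belongs to
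\[
\lambda[a,b]=\{j\in J: j\leq b,\ j\not\leq a\vee j_*\}.
\]
This set is defined by the abstract lattice. The three subcategories in \eqref{data} are the hearts of $[a,d]$, $[a,b]$ and $[a,c]$. They are a wide subcategory and two torsion classes in it, so they are determined by their bricks. Hence two $\tau$-perpendicular intervals are identified exactly when they have the same $\lambda$, and two inclusions are identified exactly when they have the same
\[
(\lambda[a,d],\ \lambda[a,b],\ \lambda[a,c]).
\]
Composition is given by nesting intervals, so $\fT(A)$ is reconstructed. When $\tors A$ is finite, all its elements are functorially finite, so the lattice alone suffices. This completes the proof of Theorem~\ref{A}.\qed

\section{Proof of Theorem \ref{B}}

Take $\cA=\mods A$ and $\cB=\mods A/I$. Since $\overline{\Fac M}=\Fac(M/MI)$, the functor $R$ preserves finitely generated cuts of $\mods A$. Hence it preserves $\tau$-perpendicular subcategories.

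Let $g$ be a morphism of $\fT(A)$ with source $\cW$, and choose a finitely generated cut $f\colon\mods A\to\cW$. Both $Rf$ and $Rg\circ Rf=R(gf)$ are finitely generated. By Lemma~\ref{fg} for $A/I$, so is $Rg$. Thus $R$ restricts to a functor $F_I\colon\fT(A)\to\fT(A/I)$, which acts on intervals as stated.

Now let $\tors A$ be finite. Since $\rho$ is surjective, $\tors A/I$ is finite too. By Proposition~\ref{identify}, $F_I=R$.

\smallskip
\emph{Parts (1), (4) and (5).} These are the cases $n=0,1,2$ of Theorem~\ref{lift}.

\smallskip
\emph{Parts (2) and (3).} If $\tors A\cong\tors A/I$, then the surjection $\rho$ is injective, by counting. So $\tors A\cong\tors A/I$ is equivalent to each condition of Proposition~\ref{faithful}. The statement on weak fullness is Proposition~\ref{weak}.

\smallskip
\emph{Part (6).} We show that $F_I$ is the coequaliser of the two projections from $\fT(A)\times_{\fT(A/I)}\fT(A)$. A functor $G$ that coequalises them is constant on the fibres of $F_I$, on both objects and morphisms. By (1) and (4), $G=G'F_I$ for a unique assignment $G'$ on objects and morphisms, and $G'$ preserves sources, targets and identities. It preserves composition by (5).

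\smallskip
\emph{Part (7).} The classifying space of a category is a quotient of $\coprod_nN_n\times\Delta^n$, where $N_n$ is the discrete set of chains of $n$ composable morphisms. By Theorem~\ref{lift}, $F_I$ is surjective on every $N_n$. So the induced map of disjoint unions has a continuous section, and is a quotient map. It follows that the map it induces on classifying spaces is a quotient map.

\smallskip
\emph{Part (8).} By Lemmas~\ref{recognise} and \ref{reduction}, an interval is a cover if and only if its heart is wide with exactly one simple object $S$, its label. If $S\in\cB$, then $R$ sends a cover labelled $S$ to a cover labelled $S$. If $S\notin\cB$, it sends it to a one-element interval, by \eqref{killed}. Therefore
\[
g_\cT\mapsto g_{\rho\cT},\qquad
X_S\mapsto\begin{cases}X_S&\text{if }S\in\cB,\\ 1&\text{otherwise}\end{cases}
\]
sends each defining relation of $G(A)$ to a defining relation of $G(A/I)$ or to a trivial one. The resulting homomorphism is surjective, because $\rho$ is surjective and every brick of $A/I$ is a brick of $A$.\qed

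\end{document}
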